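\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\mathfrak{a}}

\title{Finiteness of the number of stationary measures for self-stabilizing processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A diffusion attracted by its own law may have several stationary measures when its landscape is not convex. We prove that on the real line it has only finitely many, at every noise intensity, if the confinement and interaction potentials are polynomials. No convexity, smallness or genericity is assumed. The same holds in $\R^d$ when the top degree part of the sum of the potentials is nonsingular. On a torus of any dimension, for arbitrary trigonometric polynomials, there are finitely many stationary measures up to translation. The result is false for real analytic potentials. The proof combines an argument of Ax--Schanuel type with the Hodge theory of exponential integrals.
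\end{abstract}
\medskip

{\bf Key words and phrases:} McKean--Vlasov diffusion; stationary measures; phase transition; exponential integrals; functional transcendence; irregular Hodge filtration.\par\medskip

{\bf 2020 AMS subject classifications:} primary 60H10; secondary 60G10, 35Q84, 14D07, 12H05.

\section{Introduction}
This paper is about the number of stationary measures of the self-stabilizing diffusion
\begin{equation}\label{eq:sde}
X_t=X_0+\sqrt{\epsilon}\,B_t-\int_0^t\big(\nabla V+\nabla F\ast u_s\big)(X_s)\,ds,
\end{equation}
where $u_s$ is the law of $X_s$. Here $V$ is the landscape, $F$ is an even interaction potential, $B$ is a Brownian motion and $\epsilon>0$ is the noise intensity.

Equation \eqref{eq:sde} describes one particle of the system
\[
dX^i_t=\sqrt{\epsilon}\,dB^i_t-\nabla V(X^i_t)\,dt-\frac1N\sum_{j=1}^N\nabla F(X^i_t-X^j_t)\,dt,\qquad 1\le i\le N,
\]
as $N\to\infty$. Its stationary measures are the critical points of the free energy. They include the equilibrium phases of the system, its metastable states and the saddles between them. Most questions about long time behavior therefore begin with a description of this set, as in \cite{Tug13}.

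Under convexity assumptions the stationary measure is unique, up to translation when $V=0$ \cite{BRTV,CMV}. Dawson \cite{Daw} found a phase transition for the quartic double well with linear interaction. Herrmann and Tugaut \cite{HT}, whose work is our starting point, considered general double wells and polynomial interactions. They constructed three stationary measures for small $\epsilon$, under a condition on $V$ and $F$. They proved that there are no others if $F'$ is linear and $V''$ is convex, and they left open whether further ones exist in general. Later descriptions of the set rely on small noise and additional convexity \cite{HT2,HT3}, or on special structure such as a linear interaction \cite{Tug14}. On the torus, bifurcations from the uniform measure are analyzed in \cite{CGPS}. On compact manifolds the set is finite for a generic interaction kernel \cite{BR}, but this says nothing about a given model. To our knowledge it was not known whether the set is always finite, even for a polynomial double well on the line and a convex polynomial interaction.

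We answer this question for all $\epsilon>0$.
\begin{itemize}
\item On $\R$, with confining polynomial potentials, \emph{there are finitely many stationary measures}. The same is true on $\R^d$ if the top degree part of $V+F$ is nonsingular (Theorem \ref{thm:main}). Outside a discrete set of values of $\epsilon$, the phase diagram consists of finitely many disjoint analytic branches (Theorem \ref{thm:diagram}).
\item On the torus $\T^d$, with any trigonometric polynomials $V$ and $F$, \emph{there are finitely many stationary measures up to the translations which preserve $V$} (Theorem \ref{thm:torus}). Thus every continuum of phases comes from a broken symmetry.
\end{itemize}
The proofs give no explicit bound on the number of measures.

As observed in \cite{HT}, the moments of a stationary measure solve a finite system of analytic equations. For a linear interaction on the line there is one unknown, and finiteness is immediate. With two or more unknowns, curves of solutions must be excluded. Analyticity cannot do this: in Section \ref{sec:examples} we give real analytic potentials on the line, with $F$ uniformly convex, which have a circle of stationary measures.

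We use instead the algebraic nature of the potentials. Stationary measures are critical points of a partition function $Z(m)=\int e^{-P_m}$, where $P_m$ is polynomial in the parameter $m$. This function solves a linear differential system. A curve of critical points forces the infinitesimal action of the derived Galois group of the system to annihilate $Z$ along the curve. On the other hand, Hodge theory shows that Lebesgue measure is a highest weight vector for this group. Hence some infinitesimal symmetry multiplies $Z$ by a nonzero number, unless the curve consists of translates of one measure. Since $Z>0$, only the latter is possible.

Transcendence theory was recently used by Wang \cite{Wang}, and then in \cite{AR,Oku}, to prove that a finite Gaussian mixture has finitely many critical points. These are the closest results we know. They concern finite sums of exponentials, to which Ax's theorem \cite{Ax} applies, whereas our integrals are not elementary and have non-commutative Galois groups. Lemma \ref{lem:AS} adapts the method of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. Lemmas \ref{lem:fixed} and \ref{lem:weight} transpose to exponential integrals Deligne's proof of the theorem of the fixed part \cite{Del71} and the normality theorem of Deligne and Andr\'e \cite{And}.

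After listing the assumptions, we reduce the problem to finite dimension in Section 2. Section 3 studies curves of critical points. The Euclidean and periodic cases are completed in Sections 4 and 5. The results quoted from algebraic geometry, and two lemmas deduced from them, are collected in the Appendix.

\subsection{Main assumptions}
The state space $\M$ is $\R^d$ or $\T^d=(\R/2\pi\ZZ)^d$. The \emph{leading form} of a polynomial is its homogeneous part of highest degree. We call it positive if it is positive on $\R^d\setminus\{0\}$. For $\M=\R^d$ we assume:
\begin{description}
\item[(V)] \emph{Confinement:} $V$ is a nonconstant real polynomial with positive leading form.
\item[(F)] \emph{Interaction:} $F$ is an even real polynomial. Either $\deg F<\deg V$, or the leading form of $F$ is positive.
\item[(L)] \emph{Nonsingularity:} the leading form $h$ of $V+F$ satisfies $\nabla h(z)\neq0$ for all $z\in\C^d\setminus\{0\}$.
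\end{description}
We write $D=\deg h=\max(\deg V,\deg F)\ge2$. The form $h$ is positive.

Condition (L) is automatic for $d=1$, so all the polynomial potentials allowed in \cite{HT} are covered. For $d\ge2$ it holds for a dense open set of leading forms, for instance for $x_1^D+\dots+x_d^D$, and it puts no restriction on the terms of lower degree. It excludes $h=|x|^4$, for which finiteness can fail.

For $\M=\T^d$ we only assume:
\begin{description}
\item[(T)] $V$ and $F$ are real trigonometric polynomials, and $F$ is even.
\end{description}

A \emph{stationary measure} is a probability measure $u$ which is invariant for the diffusion with noise $\sqrt\epsilon B$ and drift $-\nabla(V+F\ast u)$. On $\R^d$ we require a finite moment of order $\deg F$, so that $F\ast u$ is defined. We set $\beta=2/\epsilon$.

\section{Structure of the stationary measures}
The reduction in this section is classical; compare \cite{HT}. Let $\varphi=(\varphi_1,\dots,\varphi_k)$ be a basis of the real polynomials of degree less than $D$. On $\T^d$, take instead a basis of the real trigonometric polynomials of degree at most that of $F$. There is a real symmetric matrix $A$ such that
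\[
F(x-y)-F(x)-F(y)=\varphi(x)\cdot A\varphi(y).
\]
For $m\in\R^k$ define
\begin{equation}\label{eq:P}
P_m=\beta\Big(V+F+m\cdot A\varphi-\frac12\,m\cdot Am\Big),\qquad Z(m)=\int_\M e^{-P_m(x)}dx,
\end{equation}
and let $u_m$ be the probability measure with density $e^{-P_m}/Z(m)$. On $\R^d$ the leading form of $P_m$ is $\beta h$ for every $m$. Put
\[
\Sigma_\epsilon=\Big\{m\in\R^k:\ \int\varphi\,du_m=m\Big\}.
\]

\begin{lem}\label{lem:reduction}
The map $m\mapsto u_m$ is a bijection from $\Sigma_\epsilon$ onto the set of stationary measures. Moreover $\nabla Z=0$ on $\Sigma_\epsilon$.
\end{lem}
\begin{proof}
Let $u$ be a probability measure with the required moments. On $\R^d$ the polynomial $V+F\ast u$ has leading form $h$. In both settings, the diffusion with drift $-\nabla(V+F\ast u)$ does not explode and has positive transition densities. Its unique invariant probability is proportional to $e^{-\beta(V+F\ast u)}$. So $u$ is stationary if and only if it equals this measure. If $m=\int\varphi\,du$, then $\beta(V+F\ast u)-P_m$ is constant, and the first assertion follows. The second follows from
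\[
\nabla Z(m)=-\beta Z(m)\,A\Big(\int\varphi\,du_m-m\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:compact}
For $0<\epsilon_1\le\epsilon_2$, the set $\{(\epsilon,m):\epsilon_1\le\epsilon\le\epsilon_2,\ m\in\Sigma_\epsilon\}$ is compact and semianalytic. In particular, each $\Sigma_\epsilon$ is a finite union of connected real analytic manifolds.
\end{lem}
\begin{proof}
The equations are analytic in $(\epsilon,m)$, and the last assertion follows from the first by analytic cell decomposition \cite{DM}. It remains to bound $m$, which is trivial on $\T^d$. On $\R^d$, let $X$ and $X'$ be independent with the same stationary law. Integration by parts and the evenness of $F$ give
\[
\E\big[X\cdot\nabla V(X)\big]+\frac12\,\E\big[(X-X')\cdot\nabla F(X-X')\big]=\frac{\epsilon d}{2}.
\]
If $\deg F<\deg V$, the left side is at least $c\,\E|X|^D-C$, with $c>0$. Otherwise it is at least $c\,\E|X|^2+c\,\E|X-X'|^D-C$, and $\E|X-\E X|^D\le\E|X-X'|^D$ by Jensen's inequality. In both cases $\E|X|^D$ is bounded.
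\end{proof}

\section{Curves of critical points}\label{sec:curves}
The particular form \eqref{eq:P} now plays no role. Let $(P_m)_{m\in\R^k}$ be any family, polynomial in $m$, of one of the following two kinds:
\begin{itemize}
\item real polynomials on $\R^d$ with a fixed positive leading form satisfying (L);
\item real trigonometric polynomials on $\T^d$ of bounded degree.
\end{itemize}
Then $Z(m)=\int_\M e^{-P_m}$ extends to an entire function on $\C^k$. A \emph{critical arc} is a nonconstant real analytic map $\gamma$ from an open interval to $\R^k$ such that $\nabla Z(\gamma(s))=0$ for all $s$. We fix such an arc. Our goal is to show that, on some subinterval, the functions $P_{\gamma(s)}$ are translates of one another.

\subsection{Algebraic setting}
Let $U=\C^d$ if $\M=\R^d$. Let $U=(\C^*)^d$, with coordinates $z_j=e^{ix_j}$, if $\M=\T^d$. In both cases $\M\subset U$, the functions $P_m$ are regular on $U$, and
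\[
\ell=dx_1\wedge\dots\wedge dx_d
\]
is an algebraic form on $U$.

Let $S_0\subset\C^k$ be the Zariski closure of the arc. By analyticity, $S_0$ is irreducible and every subarc is Zariski dense in it. A \emph{base} is a smooth irreducible affine variety $S$ with an \'etale map to $S_0$, together with a lift to $S$ of a subarc, still written $\gamma$. The lift is Zariski dense in $S$. To \emph{refine} a base is to replace it by another one which is \'etale over it, for example by a dense affine open subset. We pull $P$ and $Z$ back to $S$. All that we shall use about $Z$ is
\begin{equation}\label{eq:crit}
Z(t)\neq0\quad\mbox{and}\quad dZ(t)=0\ \mbox{ in }T_t^*S\qquad\mbox{for every point $t$ of }\gamma.
\end{equation}

For a regular function $f$ on a smooth variety $Y$, let $H^n(Y,f)$ be the hypercohomology of the complex $(\Omega_Y^\bullet,\,d-df\wedge)$. It carries a decreasing filtration $\Fil^\lambda$, the irregular Hodge filtration, whose definition is recalled in the Appendix. The \emph{level} of a class $w\ne0$ is $\nu(w)=\max\{\lambda:w\in\Fil^\lambda\}$.

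A \emph{model} over $S$ consists of a smooth projective morphism $\overline Y\to S$, a relative simple normal crossing divisor $E$, and a fibrewise dense open embedding over $S$ of $S\times U$ in $Y=\overline Y\setminus E$, with the following two properties.
\begin{description}
\item[(M-1)] $P$ extends to a regular function on $Y$, and $\ell$ to a regular relative $d$-form. Near each point of $E$ there are analytic coordinates, relative to $S$, in which $E=\{\zeta_1\cdots\zeta_r=0\}$ and
\[
P=\zeta^{-a}\quad\mbox{or}\quad P=\zeta_0\,\zeta^{-a},\qquad \zeta^{a}=\zeta_1^{a_1}\cdots\zeta_r^{a_r},\quad a_i\ge1 .
\]
\item[(M-2)] There is $\lambda$ such that $\Fil^\lambda H^d(Y_t,P_t)=\C\ell$ for all $t\in S$.
\end{description}
Models are constructed in Sections 4 and 5. They pull back under refinement.

Suppose that a model is given. The relative cohomology sheaves of $(Y,\pm P)$ over $S$ are holonomic $\mathcal D_S$-modules. After shrinking $S$ they are all vector bundles with integrable connection, and we always assume this. Their formation then commutes with base change and satisfies the K\"unneth formula. Indeed, they are computed by a bounded \v Cech complex of flat $\OO(S)$-modules whose cohomology is projective. We write $H$ and $H^-$ for the bundles with fibres
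\[
H_t=H^d(Y_t,P_t),\qquad H^-_t=H^d(Y_t,-P_t),
\]
and $\nabla$ for the connection. Let $G_t\subset\GL(H_t)$ be the differential Galois group of $H$, see (R-5) in the Appendix, and let $\g_t$ be its Lie algebra.

On $U$, a class is represented by a form $q\ell$ with $q$ regular, and the connection reads $\nabla(q\ell)=(d_Sq-q\,d_SP)\ell$. Hence restriction to $U$ followed by integration,
\[
y_t(q\ell)=\int_\M q\,e^{-P_t}dx,
\]
defines a flat holomorphic linear form $y$ on $H$, with $y_t(\ell)=Z(t)$. In particular $\ell$ is a nonzero section of $H$, and we shrink $S$ so that it vanishes nowhere.

\subsection{Action of the Galois group}
We first turn \eqref{eq:crit} into a statement about $G_t$.

\begin{lem}\label{lem:AS}
After refining the base, the groups $G_t$ are connected and
\[
y_t(\xi\ell)=0\qquad\mbox{for every point $t$ of $\gamma$ and every }\xi\in[\g_t,\g_t].
\]
\end{lem}
\begin{proof}
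Shrink $S$ so that $H=S\times\C^n$, with $\ell$ a constant section and $\nabla=d+\Omega$. We may assume that $\gamma$ lies in a small ball of $S$. Fix $t_0$ on $\gamma$, and let $\Psi(t)$ be the parallel transport from $t$ to $t_0$ in this ball. Then
\[
d\Psi=\Psi\Omega,\qquad Z=y_{t_0}(\Psi\ell),\qquad dZ=y_{t_0}(\Psi\Omega\ell).
\]
Let $\mathcal X\subset S\times\GL_n$ be the Zariski closure of the arc $\widehat\gamma=(\gamma,\Psi\circ\gamma)$. It is irreducible and dominates $S$. On $S\times\GL_n$ consider the algebraic matrix-valued form
\[
\omega=(dg-g\Omega)\,g^{-1}.
\]
Above the ball, $\omega=d\rho\,\rho^{-1}$ with $\rho(t,g)=g\Psi(t)^{-1}$.

Let $\mathcal X^\circ$ be the dense Zariski open set of smooth points of $\mathcal X$ at which $\mathcal X\to S$ is a submersion and $\omega|_{T\mathcal X}$ has maximal rank. It meets $\widehat\gamma$. Moving $t_0$ along $\gamma$ only multiplies $\Psi$ and $\mathcal X$ on the left by a constant matrix. So we may assume that $(t_0,I)\in\mathcal X^\circ$ and, after shortening the arc, that $\widehat\gamma\subset\mathcal X^\circ$.

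\smallskip
{\bf Step 1.} {\it The space $\la=\omega(T_p\mathcal X)$ does not depend on $p\in\mathcal X^\circ$, and it is a Lie algebra.}

The map $\rho$ has constant rank on $\mathcal X^\circ$ near $(t_0,I)$. It therefore maps a neighborhood of this point submersively onto a submanifold $N\subset\GL_n$ containing $I$. For $p$ in this neighborhood,
\[
\omega(T_p\mathcal X)=(T_{\rho(p)}N)\,\rho(p)^{-1}.
\]
Along $\widehat\gamma$ we have $\rho=I$, so this space equals $T_IN$. Thus the algebraic map $p\mapsto\omega(T_p\mathcal X)$, from $\mathcal X^\circ$ to a Grassmannian, is constant on a Zariski dense set. Hence it is constant. On $\mathcal X^\circ$ the form $\omega$ takes values in $\la$, and so does $d\omega$. Since $d\omega(v,w)=[\omega(v),\omega(w)]$, the space $\la$ is a Lie algebra.

\smallskip
{\bf Step 2.} {\it We have $y_{t_0}(\xi\Psi(t)\ell)=0$ for $\xi\in\la$ and $t$ on $\gamma$.}

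By \eqref{eq:crit}, the algebraic relations
\[
y_{t_0}(g\ell)=Z(t_0),\qquad y_{t_0}(g\,\Omega_t\,\ell)=0\ \mbox{ in }T_t^*S
\]
hold at the points $(t,g)$ of $\widehat\gamma$, hence on all of $\mathcal X$. Differentiate the first one along $\mathcal X$ and subtract the second. This gives $y_{t_0}(\omega(v)g\ell)=0$ for every $v$ tangent to $\mathcal X^\circ$ at $(t,g)$, which proves the claim.

\smallskip
{\bf Step 3.} {\it After refinement, $[\g_{t_0},\g_{t_0}]\subset\la$.}

Let $K\subset\GL_n$ be the smallest algebraic subgroup whose Lie algebra $\mathfrak k$ contains $\la$. By two theorems of Chevalley \cite[7.9 and 5.1]{Bor}, $[\mathfrak k,\mathfrak k]=[\la,\la]$, and $K$ is the stabilizer of a line $L$ in a tensor construction on $\C^n$.

Choose a smooth irreducible affine locally closed subvariety $S'\subset\mathcal X^\circ$ through $(t_0,I)$ which is \'etale over $S$. The coordinate $g$ is a regular map $S'\to\GL_n$. Since $d\rho\,\rho^{-1}$ takes values in $\mathfrak k$, we have $\rho\in K$ on $S'$ near $(t_0,I)$. There $g^{-1}L=\Psi^{-1}L$. So the algebraic line bundle $g^{-1}L$ on $S'$ is flat near this point, and hence everywhere. The Galois group of $H$ over $S'$ thus stabilizes $L$, that is, it is contained in $K$.

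We take $S'$ as the new base, lifting $\gamma$ by the local inverse of $S'\to S$. A further finite \'etale cover makes the Galois group connected and does not enlarge it. This proves Step 3. The lemma follows from Steps 2 and 3, because $\g_t=\Psi(t)^{-1}\g_{t_0}\Psi(t)$ and $y_t=y_{t_0}\circ\Psi(t)$.
\end{proof}

We now combine this with the Hodge theory of the Appendix.

\begin{prop}\label{prop:flat}
If a model exists then, after refining the base, $\nabla\ell=0$ on $S$.
\end{prop}
\begin{proof}
Refine the base as in Lemma \ref{lem:AS}, and let $t$ lie on $\gamma$. No $\xi\in[\g_t,\g_t]$ satisfies $\xi\ell=\ell$, since this would give $Z(t)=y_t(\xi\ell)=0$. By Lemma \ref{lem:weight}, the line $\C\ell\subset H_t$ is therefore stable under $G_t$.

Identify the fibres along $\gamma$, and their Galois groups, by parallel transport. The group $G$ has finitely many eigenspaces in the fibre, and they are in direct sum. By continuity, $G$ acts on all the lines $\C\ell(t)$ through the same character $\chi$. By Lemma \ref{lem:fixed}(i), $H^-$ is semisimple and dual to $H$. So there is a nonzero parallel section $v$ of $H^-$ along $\gamma$ on which $G$ acts through $\chi^{-1}$.

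The level $\nu(v(t))$ takes finitely many values, by (R-1). Choose $t_1$ on $\gamma$ where it is largest, and let $w$ be the parallel section of $H$ along $\gamma$ with $w(t_1)=\ell$. The tensor $w\otimes v$ is $G$-invariant, so it extends to an algebraic flat section of $H\otimes H^-$. By Lemma \ref{lem:fixed}(ii), its level
\[
\nu(w(t))+\nu(v(t))
\]
is constant. Therefore $\nu(w(t))\ge\nu(w(t_1))\ge\lambda$, and (M-2) gives $w(t)\in\C\ell$ along $\gamma$.

The $G$-stable line $\C w$ extends to an algebraic flat line bundle on $S$. This bundle contains $\ell$ along a Zariski dense arc, hence everywhere. So $\nabla\ell=\eta\otimes\ell$ for an algebraic $1$-form $\eta$. Applying $y$ gives $dZ=Z\eta$. By \eqref{eq:crit}, $\eta$ vanishes at every point of $\gamma$, and thus $\eta=0$.
\end{proof}

\section{The Euclidean case}
\subsection{Finiteness}
Let $(P_m)$ be a family of the first kind in Section \ref{sec:curves}. In the next two statements $h$ denotes its leading form and $D$ its degree.

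\begin{lem}\label{lem:modelR}
For any base $S$, the variety $\overline Y=S\times\PP^d$, with $E$ the hyperplane at infinity, is a model.
\end{lem}
\begin{proof}
Let $\zeta_1$ be a local equation of $E$. Then $P=\widetilde P/\zeta_1^D$, where the restriction of $\widetilde P$ to $E$ is a local equation of $\{h=0\}\subset\PP^{d-1}$. Where $\widetilde P\ne0$ we absorb it in $\zeta_1$. Where $\widetilde P=0$, condition (L) allows us to take $\zeta_0=\widetilde P$ as a coordinate. This is (M-1).

Take $\lambda=d-d/D$. The forms $dx_i$ trivialize $\Omega^1_{\PP^d}(\log E)(E)$. So, for $\lambda\le p\le d$, the term of degree $p$ in the complex \eqref{eq:fil} is a sum of copies of $\OO(n_p)$, where
\[
n_p=(p-\lambda)D-p=-(d-p)(D-1).
\]
If $p<d$, then $-d<-p\le n_p\le-1$, and this sheaf has no cohomology on $\PP^d$. The term of degree $d$ is $\OO\,\ell$. This proves (M-2).
\end{proof}

\begin{prop}\label{prop:R}
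Every critical arc has a subarc along which the polynomials $P_{\gamma(s)}$ are translates of one another.
\end{prop}
\begin{proof}
Write $P=P_{\gamma(s)}$ and $\delta_i=\partial_i-\partial_iP$. The operators $\delta_i$ commute. By Lemma \ref{lem:modelR} and Proposition \ref{prop:flat}, the class of $(\partial_sP)\ell$ in $H^d(\C^d,P)$ vanishes for $s$ in a subinterval. For such $s$ there are polynomials $q_1,\dots,q_d$ with
\begin{equation}\label{eq:exact}
\partial_sP=\sum_i\delta_iq_i .
\end{equation}
Choose them with $r=\max_i\deg q_i$ minimal. Suppose that $r\ge1$, and let $\bar q_i$ be the part of degree $r$ of $q_i$. Since $\deg\partial_sP<D$, the terms of degree $r+D-1$ in \eqref{eq:exact} give $\sum_i\bar q_i\,\partial_ih=0$. By (L), the $\partial_ih$ form a regular sequence. Hence $\bar q_i=\sum_jc_{ij}\partial_jh$, with $c_{ij}=-c_{ji}$ homogeneous of degree $r-D+1$. Replacing $q_i$ by $q_i+\sum_j\delta_jc_{ij}$ preserves \eqref{eq:exact} and lowers $r$, a contradiction.

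So the $q_i$ are constants. Taking real parts, we get
\begin{equation}\label{eq:transport}
\partial_sP_{\gamma(s)}=b(s)\cdot\nabla_xP_{\gamma(s)},\qquad b(s)\in\R^d.
\end{equation}
The $\partial_ih$ are linearly independent, so the terms of degree $D-1$ determine $b(s)$ and show that it is analytic. By \eqref{eq:transport}, $P_{\gamma(s)}\big(x-\int_{s_0}^sb\big)$ does not depend on $s$.
\end{proof}

\begin{thm}\label{thm:main}
Assume {\rm (V)} and {\rm (F)}, and also {\rm (L)} if $d\ge2$. Then, for every $\epsilon>0$, equation \eqref{eq:sde} has finitely many stationary measures.
\end{thm}
\begin{proof}
Suppose not. By Lemmas \ref{lem:reduction} and \ref{lem:compact}, $\Sigma_\epsilon$ contains an injective analytic arc, which is a critical arc for the family \eqref{eq:P}. Proposition \ref{prop:R} gives two distinct stationary measures of the form $u$ and $u(\cdot-b)$. The density of the second one is proportional both to
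\[
e^{-\beta(V(x-b)+F\ast u(x-b))}\quad\mbox{and to}\quad e^{-\beta(V(x)+F\ast u(x-b))}.
\]
Hence
\begin{equation}\label{eq:Vb}
V(x)-V(x-b)\ \mbox{ is constant.}
\end{equation}
Then $V(nb)$ is an affine function of $n\in\ZZ$. As $b\neq0$, this contradicts (V).
\end{proof}

\begin{thm}\label{thm:diagram}
Under the same assumptions, there is a set $\mathcal E\subset(0,\infty)$, without accumulation point in $(0,\infty)$, with the following property. On each component of $(0,\infty)\setminus\mathcal E$ there are finitely many real analytic maps $m^1,\dots,m^n$, with disjoint graphs, such that $\Sigma_\epsilon=\{m^1(\epsilon),\dots,m^n(\epsilon)\}$. In particular, the number of stationary measures is bounded, and changes finitely often, on every compact range of noise intensities.
\end{thm}
\begin{proof}
Take an analytic cell decomposition \cite{DM} of the set in Lemma \ref{lem:compact}, with $\epsilon$ as first coordinate. The fibres over $\epsilon$ are finite by Theorem \ref{thm:main}. So each of the finitely many cells is a point or the graph of an analytic map on an open interval. Apply this to the intervals $[2^j,2^{j+1}]$, $j\in\ZZ$.
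\end{proof}

\subsection{Examples}\label{sec:examples}
The first example shows that (L) cannot be dropped. The second shows that polynomials cannot be replaced by analytic functions, even on the line.

\medskip
\noindent{\bf Example 1.} Let $d\ge2$, $V=(|x|^2-1)^2$ and $F=|x|^2/2$. The means of the stationary measures are the critical points of
\[
m\longmapsto\int_{\R^d}e^{-\beta(V(x)+|x-m|^2/2)}dx .
\]
This function is radial and tends to $0$ at infinity. The minimum of $V(x)+|x-m|^2/2$ is zero for $|m|=1$ and positive for $m=0$. So, for small $\epsilon$, the function is not maximal at the origin, and there is a sphere of stationary measures.

\medskip
\noindent{\bf Example 2.} Let $d=1$ and $\epsilon=2$. Put $w=\mathbf 1_{[-\pi,\pi]}\ast\mathbf 1_{[-\pi,\pi]}\ast e^{-x^4}$ and
\[
V(x)=-\log w(x)-2x^2,\qquad F(x)=2x^2-3\cos x .
\]
Both potentials are even and real analytic, $V(x)\sim x^4$ at infinity, and $F''\ge1$. The Fourier transform of $w$ is even and has a double zero at each nonzero integer. Hence, for every smooth $2\pi$-periodic function $f$,
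\[
\int_\R fw\,dx=c\int_0^{2\pi}f\,dx,\qquad\int_\R xfw\,dx=0,
\]
with $c>0$ independent of $f$. Let $u^\theta$ be the probability density proportional to $w(x)e^{3r\cos(x-\theta)}$. It is centered, and
\[
V(x)+F\ast u^\theta(x)=-\log w(x)-3\,\frac{I_1(3r)}{I_0(3r)}\cos(x-\theta)+\mbox{constant},
\]
where $I_0$ and $I_1$ are the modified Bessel functions. The ratio $I_1(3r)/I_0(3r)$ is bounded, vanishes at $0$ and has slope $3/2$ there. So it equals $r$ for some $r>0$. For this $r$, the measures $u^\theta$, $0\le\theta<2\pi$, are all stationary. They are distinct and centered, so no two are translates of each other.

\section{The periodic case}
Let $(P_m)$ be a family of trigonometric polynomials, and $\gamma$ a critical arc. Let $\Lambda\subset\ZZ^d$ be the set of frequencies whose coefficient in $P_{\gamma(s)}$ is not identically zero. Since $P_{\gamma(s)}$ is real, $\Lambda=-\Lambda$. The other coefficients vanish on $S_0$. We choose a base $S$ on which the set of frequencies of $P_t$ is exactly $\Lambda$.

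We may assume that $\Lambda$ spans $\R^d$. Indeed, suppose that it spans a subspace of dimension $d'$. After a change of variables in $\GL_d(\ZZ)$, the functions $P_t$, $t\in S$, depend only on $x_1,\dots,x_{d'}$. Property \eqref{eq:crit} still holds on $\T^{d'}$, and we work there. If $d'=0$, then $P_{\gamma(s)}$ is constant in $x$, and also in $s$ because $Z$ is.

\begin{lem}\label{lem:modelT}
After shrinking $S$ there is a model, with $\lambda=d$.
\end{lem}
\begin{proof}
Apply resolution of singularities over the function field of $S$, and then shrink $S$. We get a smooth projective $\overline Y\to S$ in which $S\times U$ is the complement of a relative simple normal crossing divisor, and on which $P$ extends to a morphism to $\PP^1$. Let $E$ be the reduced preimage of $\infty$. Near a point of $E$ we have $P=\zeta^{-a}$ in suitable coordinates.

Fix $t\in S$ and a component $C$ of $\overline Y_t\setminus U$. We claim that $\ell$ has at most a simple pole along $C$, and no pole unless $C\subset E$. Let $n_j$ be the order of $z_j$ along $C$. The form $\ell$ is a constant multiple of $\bigwedge_jdz_j/z_j$. So its pole is at most simple, and there is none if $n=0$. If $n\ne0$, a monomial change of coordinates gives $n=(n_1,0,\dots,0)$ with $n_1>0$. The residue of $\ell$ is then a constant multiple of $\bigwedge_{j\ge2}dz_j/z_j$, restricted to $C$. If it is nonzero, then $z_2,\dots,z_d$ are algebraically independent on $C$. Since $\Lambda$ is symmetric and spans $\R^d$,
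\[
P_t=z_1^{-r}q(z_2,\dots,z_d)+\mbox{terms of higher degree in }z_1,
\]
with $r\ge1$ and $q\neq0$. The function $q$ does not vanish identically on $C$. Hence $P_t$ has a pole along $C$, which proves the claim and (M-1).

By \eqref{eq:fil}, $\Fil^dH^d(Y_t,P_t)$ is the image of $H^0(\overline Y_t,\Omega^d(\log E_t))$. This space contains $\ell$, by the claim. It is contained in the space of logarithmic $d$-forms on $U$. The latter does not depend on the normal crossing compactification \cite[\S3.2]{Del71}, and the compactification $(\PP^1)^d$ shows that it is $\C\ell$. This is (M-2).
\end{proof}

\begin{prop}\label{prop:T}
Every critical arc has a subarc along which the trigonometric polynomials $P_{\gamma(s)}$ are translates of one another.
\end{prop}
\begin{proof}
By Lemma \ref{lem:modelT} and Proposition \ref{prop:flat}, we may assume that $\ell$ is a flat section of $H$. By Lemma \ref{lem:fixed}(ii), it comes from a class in $\Fil^dH^d(Y,P)$. Restrict this class to $S\times U$. For $\lambda=d$, the complex \eqref{eq:fil} begins with the logarithmic $d$-forms. So the class is represented by a logarithmic $d$-form $\sigma$ on $S\times U$ such that $d\sigma=dP\wedge\sigma$. Logarithmic forms are closed \cite[\S3.2]{Del71}, and therefore
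\begin{equation}\label{eq:wedge}
dP\wedge\sigma=0 .
\end{equation}

Compute the logarithmic forms on $\overline S\times(\PP^1)^d$, where $\overline S$ is a normal crossing compactification of $S$. This gives
\[
\sigma=c\,\ell+\sum_{j=1}^d\alpha_j\wedge\iota_j\ell+\sigma' .
\]
Here $c\in\C$, the $\alpha_j$ are regular $1$-forms on $S$, $\iota_j$ is contraction with $\partial/\partial x_j$, and each term of $\sigma'$ contains at least two differentials from $S$. On a fibre $\{t\}\times U$, the class of $\sigma$ is that of $\ell$. Applying $y_t$ at a point of $\gamma$ gives $c=1$. The terms of \eqref{eq:wedge} with exactly one differential from $S$ now read
\[
d_SP=\sum_j(\partial_{x_j}P)\,\alpha_j .
\]
Evaluate this on $\gamma'(s)$ and take real parts on $\T^d$. We obtain \eqref{eq:transport} with $b_j=\mathrm{Re}\,\alpha_j(\gamma')$, and we conclude as before.
\end{proof}

\begin{thm}\label{thm:torus}
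Assume {\rm (T)}, and let $\T_V$ be the group of translations of $\T^d$ which preserve $V$. For every $\epsilon>0$, the stationary measures of \eqref{eq:sde} form finitely many orbits of $\T_V$. In particular, they are finite in number if $\T_V$ is finite.
\end{thm}
\begin{proof}
The compact group $\T^d$ acts linearly on the real trigonometric polynomials of a given degree. Its orbits are separated by finitely many invariant polynomials $J_1,\dots,J_r$. Let $\gamma$ be an analytic arc in $\Sigma_\epsilon$. By Lemma \ref{lem:reduction} and Proposition \ref{prop:T}, the analytic functions $J_i(P_{\gamma(s)})$ are constant on a subinterval, hence constant. So the $J_i(P_m)$ are constant on each of the finitely many manifolds of Lemma \ref{lem:compact}. Thus there are finitely many stationary measures up to translation.

The group $\T_V$ preserves the set of stationary measures. Conversely, if $u$ and $u(\cdot-b)$ are both stationary, then \eqref{eq:Vb} holds. Integrating over $\T^d$ shows that the constant is zero, so $b\in\T_V$.
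\end{proof}

\begin{rem}
Propositions \ref{prop:R} and \ref{prop:T} also apply to many-body energies $\int V\,du+Q(\int\varphi\,du)$, where $Q$ is any polynomial. One takes
\[
P_m=\beta\big(V+Q(m)+\nabla Q(m)\cdot(\varphi-m)\big).
\]
In particular, on $\T^d$, with trigonometric polynomials $V$ and $\varphi_i$, these models also have finitely many stationary measures up to translation.
\end{rem}

\appendix
\section{Appendix}
We first state the published results which are used. Varieties are complex and quasi-projective.

\begin{description}
\item[(R-1)] \emph{The irregular Hodge filtration} \cite{Yu,ESY,CY}. Let $f$ be a regular function on a smooth variety $Y$. Let $\overline Y$ be a smooth projective compactification with simple normal crossing boundary $E$, and let $\Pi$ be the polar divisor of $f$. Assume that, near $\Pi$, the zero divisor of $f$ is empty, or is smooth and has normal crossings with $E$. For $\lambda\ge0$, $\Fil^\lambda H^n(Y,f)$ is the image of the $n$-th hypercohomology of the complex with differential $d-df\wedge$ and terms
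\begin{equation}\label{eq:fil}
\Omega^p_{\overline Y}(\log E)\big(\lfloor(p-\lambda)\Pi\rfloor\big)\ \mbox{ for }p\ge\lambda,\qquad 0\ \mbox{ for }p<\lambda .
\end{equation}
It does not depend on $\overline Y$, and $\Fil^0$ is the whole space. So all levels lie in $[0,n]\cap\frac1e\ZZ$, where $e$ is a common multiple of the multiplicities of $\Pi$.

\item[(R-2)] \emph{Strictness and tensor products.} The exponential mixed Hodge structures of \cite[\S4]{KS} form a Tannakian category. Its de Rham fibre functor carries a filtration which is compatible with tensor products \cite[Theorem 3.39]{Sab}. Every morphism $r$ is strict, that is, $r(\Fil^\lambda)=\mathrm{Im}\,r\cap\Fil^\lambda$ \cite[Proposition A.10]{FSY}. Each filtered space $H^n(Y,f)$ is the fibre of an object, and pull-back maps and K\"unneth isomorphisms come from morphisms; see \cite{ESY}, \cite[Appendix]{FSY} and the summary in \cite[\S4]{SY}. We call the fibre of a subobject a \emph{Hodge subspace}.

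\item[(R-3)] \emph{Splitting} \cite{Zie}. An exact tensor filtration on a complex fibre functor of a Tannakian category is split by a grading which is functorial and compatible with tensor products. We use this for the category generated by one object in (R-2), where the indices have a common denominator.

\item[(R-4)] \emph{The decomposition theorem} \cite{Moc}. Let $\pi$ be a projective morphism of smooth varieties and $\mathcal M$ a simple algebraic holonomic $\mathcal D$-module. Then $\pi_+\mathcal M$ is the direct sum of its shifted cohomology modules, and these are semisimple. (The case of non-compact varieties follows from the projective case by minimal extension.)

\item[(R-5)] \emph{Differential Galois groups} \cite[\S1]{Katz}. Let $H$ be an algebraic vector bundle with integrable connection on a smooth irreducible variety $S$. A tensor construction is a finite direct sum of bundles $H^{\otimes a}\otimes(H^\vee)^{\otimes b}$. There is an algebraic group $G_t\subset\GL(H_t)$ such that, in every tensor construction, the $G_t$-stable subspaces are the fibres of the algebraic flat subbundles, and the $G_t$-invariant vectors are the values of the algebraic flat sections. These groups are conjugate under parallel transport. Pull-back replaces $G_t$ by a subgroup, which is connected for a suitable finite \'etale cover. If $H$ is semisimple, then $G_t$ is reductive.
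\end{description}

Now fix a model as in Section \ref{sec:curves}. Let $T$ be a tensor product of $j$ factors, each equal to $H$ or $H^-$. Let $Y^{(j)}$ be the $j$-th fibre power of $Y$ over $S$. Let $f$ be the sum of the functions $\pm P$ on the factors, with the signs prescribed by $T$. By the K\"unneth formula, $T$ is a direct summand of the flat bundle $\mathcal R$ with fibres $H^{jd}(Y_t^j,f_t)$. By (R-2), this decomposition is one of Hodge subspaces in every fibre.

\begin{lem}\label{lem:fixed}
{\rm (i)} The connection $H$ is semisimple, and $H^-$ is isomorphic to its dual.

{\rm (ii)} The values at $t$ of the algebraic flat sections of $T$ form a Hodge subspace of $T_t$. A nonzero algebraic flat section has the same level at every point of $S$, and it is the restriction of a class of that level in $H^{jd}(Y^{(j)},f)$.
\end{lem}
\begin{proof}
Let $\pi:\overline Y{}^{(j)}\to S$ be the fibre power of $\overline Y$, and $E^{(j)}$ the complement of $Y^{(j)}$ in it. The holonomic $\mathcal D$-module $\mathcal M=\OO(*E^{(j)})\,e^{-f}$ computes the twisted cohomology of $Y^{(j)}$. The cohomology modules of $\pi_+\mathcal M$ are the relative cohomology bundles.

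We claim that $\mathcal M$ is simple. A nonzero submodule coincides with $\mathcal M$ on $Y^{(j)}$, where $\mathcal M$ is a connection of rank one. Near a boundary point, its analytification therefore contains $\zeta^be^{-f}$ for some monomial $\zeta^b$ in the equations of the boundary. Consider a factor in which the point lies on $E$, with the coordinates of (M-1). Apply the operator $\zeta_1\partial_{\zeta_1}-b_1$ in the first case of (M-1), and $\partial_{\zeta_0}$ in the second. The result is a nonzero constant multiple of $\zeta^{b-a}e^{-f}$. Repeating this in each such factor produces poles of arbitrarily high order along all the boundary components. So the submodule is $\mathcal M$.

(i) Take $j=1$. Semisimplicity follows from (R-4). The modules $\OO(*E)e^{-P}$ and $\OO(*E)e^{P}$ are simple, so they are the minimal extensions of their restrictions to $Y$. These restrictions are dual to each other, hence so are the modules. Duality commutes with proper direct image \cite{HTT}, which gives $H^-\simeq H^\vee$.

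(ii) By (R-4), the Leray spectral sequence of $\pi$ degenerates. So $H^{jd}(Y^{(j)},f)$ maps onto the space of algebraic flat sections of $\mathcal R$. The restriction map
\[
r_t:H^{jd}(Y^{(j)},f)\longrightarrow\mathcal R_t
\]
is this surjection followed by evaluation at $t$, which is injective on flat sections. By (R-2), the image of $r_t$ is a Hodge subspace, and so is its intersection with $T_t$. By strictness, the level at $t$ of a nonzero flat section is the largest level of a class in $H^{jd}(Y^{(j)},f)$ which lifts the section. This number does not depend on $t$.
\end{proof}

\begin{lem}\label{lem:weight}
Assume that $G_t$ is connected. Then either $\xi\ell=\ell$ for some $\xi\in[\g_t,\g_t]$, or the line $\C\ell\subset H_t$ is stable under $G_t$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:fixed}(i), $G=G_t$ is reductive. It acts faithfully on $W=H_t\oplus H^-_t$ and fixes a nondegenerate element of $W\otimes W$. A reductive subgroup of $\GL(W)$ is the pointwise stabilizer of its invariants in the spaces $W^{\otimes a}\otimes(W^\vee)^{\otimes b}$ \cite[Proposition 3.1]{Del82}. The nondegenerate element identifies $W^\vee$ with $W$. Hence $G$ is the pointwise stabilizer of the spaces $(W^{\otimes j})^G$, $j\ge1$.

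By Lemma \ref{lem:fixed}(ii) and (R-5), these spaces are Hodge subspaces. After clearing denominators, the grading in (R-3) defines a one-parameter group $\kappa:\C^*\to\GL(W)$. It splits the filtration and preserves all Hodge subspaces of the $W^{\otimes j}$. So $\kappa$ preserves $H_t$ and normalizes $G$. By (M-2), its weight space of largest weight in $H_t$ is the line $\C\ell$.

The group $G'=G\,\kappa(\C^*)$ is connected and reductive. Since $G'/G$ is a torus, $G'$ has the same derived group as $G$. The nonnegative weight spaces of $\kappa$ in the Lie algebra of $G'$ form a parabolic subalgebra. This subalgebra preserves $\C\ell$, so $\ell$ is a highest weight vector for $G'$. If its weight is nonzero on some coroot, a multiple of that coroot is the required $\xi$. Otherwise the irreducible representation generated by $\ell$ has dimension one.
\end{proof}

\end{document}
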